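\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks,citecolor=teal,linkcolor=teal]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\DeclareMathOperator{\csf}{csf}
\DeclareMathOperator{\cost}{cost}
\newcommand{\one}{\mathbf{1}}

\title{The $e$-positivity of theta graphs via the modular law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theta graph consists of two vertices joined by three internally disjoint paths. We prove D.~G.~L.~Wang's conjecture that the chromatic symmetric function of every theta graph is $e$-positive. This was known when one of the paths has length at most two. The modular law reduces a theta graph to paths and cycles, and we show that the resulting signed sum is positive by means of a coefficientwise form of the subadditivity of renewal functions. As a consequence, every connected graph with $n$ vertices, no leaves and at most $n+1$ edges is $e$-positive, and this bound is sharp.
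\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{theta graph} $\theta_{a,b,c}$ is obtained by joining two vertices with three internally disjoint paths having $a$, $b$ and $c$ edges (see Figure \ref{fig:theta}). It has $a+b+c-1$ vertices. Three facts about the chromatic polynomial are enough to compute it on these graphs.
\begin{enumerate}[(A)]
\item\label{item:A} There is a local linear relation, namely deletion-contraction.
\item\label{item:B} Disjoint unions are sent to products.
\item\label{item:C} The values at paths and cycles are known.
\end{enumerate}

\begin{figure}[htb]\centering
\begin{tikzpicture}[scale=0.7]
\draw (0,0)--(1.2,1)--(2.4,1)--(3.6,1)--(4.8,1)--(6,0);
\draw (0,0)--(6,0);
\draw (0,0)--(2,-1)--(4,-1)--(6,0);
\foreach \x/\y in {0/0,6/0,1.2/1,2.4/1,3.6/1,4.8/1,1.5/0,3/0,4.5/0,2/-1,4/-1}
  \fill (\x,\y) circle (3pt);
\end{tikzpicture}
\caption{The theta graph $\theta_{5,4,3}$.}
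\label{fig:theta}
\end{figure}

Stanley's chromatic symmetric function \cite{Stanley} is
\[
\csf(G):=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},
\]
where $\kappa$ ranges over the proper colorings of $G$ by positive integers. The graph $G$ is called \emph{$e$-positive} if $\csf(G)$ has non-negative coefficients in the basis of elementary symmetric functions. Facts \eqref{item:B} and \eqref{item:C} remain true for $\csf$, while deletion-contraction is lost. Abreu and Nigro \cite{AN} showed that, on indifference graphs, its role can be played by the modular law of Guay-Paquet \cite{GP} and Orellana--Scott \cite{OS}. They iterate this law until only unions of complete graphs are left and, when the complement of the graph is bipartite, they arrange the computation so that it becomes positive.

We follow this plan for theta graphs, with paths and cycles in place of complete graphs. The outcome is the following theorem, which was conjectured by Wang in \cite{Wang}.

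\begin{Thm}\label{thm:main}
The graph $\theta_{a,b,c}$ is $e$-positive for all positive integers $a,b,c$.
\end{Thm}

Wang proved the case $c=1$ in \cite{Wang}, and Chen, He and Wang proved the case $c=2$ in \cite{CHW}. As far as we know, the conjecture was open beyond these two families. Our proof covers all cases and does not use these results.

Theta graphs were the missing case of the following statement.

\begin{Thm}\label{thm:bicyclic}
Every connected simple graph with $n$ vertices, minimum degree at least $2$ and at most $n+1$ edges is $e$-positive. The bound $n+1$ cannot be replaced by $n+2$.
\end{Thm}

The modular law writes $\csf(\theta_{a,b,c})$ as a sum with signs (Proposition \ref{prop:theta}), and the difficulty is to absorb the negative terms. Our guide is to think of $(k-1)e_k$ as the probability that a renewal process makes a step of length $k$. The subadditivity of the renewal function then becomes an identity with non-negative terms (Lemma \ref{lem:subadd}). After applying it, what remains to be checked involves only three parts of a partition at a time, and amounts to counting lattice points in a rectangle (Proposition \ref{prop:three}).

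Let us mention how this relates to other work. Hikita \cite{Hikita} proved the Stanley--Stembridge conjecture, a graded version is proved in the preprint \cite{OpenAI}, and Vailaya \cite{Vailaya} proved $e$-positivity for proper circular arc graphs. All graphs in these results are claw-free, whereas $\theta_{a,b,c}$ has an induced claw as soon as $a,b,c\geq2$. Tom and Vailaya \cite{TV} proved $e$-positivity for chains of cycles and indifference graphs glued at single vertices, and for their cyclic closures. This recovers the case $c=1$.

We claim no novelty for the recurrences of Section \ref{sec:reduction}. Relations of this kind are used in \cite{LLWY,Wang,CHW}. Expanding chromatic symmetric functions over compositions rather than partitions is the method of Wang and Zhou \cite{WZ}, and the subadditivity of renewal functions is classical in probability theory.

\section{The reduction}\label{sec:reduction}

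Here we express $\csf(\theta_{a,b,c})$ in terms of paths and cycles. It is convenient to allow multiple edges, which do not change $\csf$, and loops, which make it vanish. We use the following form of the modular law (see \cite{GP,OS}).

\begin{Lem}\label{lem:modular}
Let $u,v,w$ be distinct vertices of a graph $G$. Then
\[
\csf(G+uv+uw)+\csf(G+vw)=\csf(G+uv+vw)+\csf(G+uw).
\]
\end{Lem}
\begin{proof}
A proper coloring of $G$ that uses exactly $d$ colors on $\{u,v,w\}$ is counted $d-1$ times on each side.
\end{proof}

Write $P_d$ and $C_d$ for the chromatic symmetric functions of the path and of the cycle with $d$ vertices, with $P_0=1$, $C_0=C_1=0$ and $C_2=P_2$. Fix $n\geq2$. For $0\leq j\leq n-1$, let $T_j$ be the chromatic symmetric function of the path $v_1v_2\cdots v_n$ with the extra edge $v_{j+1}v_n$. This graph is a cycle with a tail of $j$ vertices. In particular $T_0=C_n$, $T_{n-2}=P_n$ and $T_{n-1}=0$. We set
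\[
\Phi_y:=T_0+T_1+\cdots+T_{y-1}.
\]

\begin{Prop}\label{prop:tadpole}
For $1\leq j\leq n-1$ we have $T_j-T_{j-1}=P_jC_{n-j}-P_n$.
\end{Prop}
\begin{proof}
For $j=n-1$ both sides equal $-P_n$. Otherwise, apply Lemma \ref{lem:modular} to the path $v_1\cdots v_n$ with the edge $v_jv_{j+1}$ removed, taking $(u,v,w)=(v_j,v_{j+1},v_n)$. This gives $T_{j-1}+P_jC_{n-j}=T_j+P_n$.
\end{proof}

\begin{Prop}\label{prop:theta}
If $a,b,c$ are positive integers and $n=a+b+c-1$, then
\[
\csf(\theta_{a,b,c})=\Phi_a+\Phi_b+\Phi_c-\Phi_{n-1}-C_n.
\]
\end{Prop}
\begin{proof}
Suppose that $c\geq2$. Let $u$ be a vertex of degree three, and let $v$ and $w$ be its neighbors on the paths of lengths $c$ and $a$, respectively. Lemma \ref{lem:modular}, applied to $\theta_{a,b,c}$ with these two edges $uv$ and $uw$ removed, gives
\[
\csf(\theta_{a,b,c})+T_b=\csf(\theta_{a,b+1,c-1})+T_{c-1}.
\]
Hence $\csf(\theta_{a,b,c})-\Phi_a-\Phi_b-\Phi_c$ does not change when $(a,b,c)$ is replaced by $(a,b+1,c-1)$. It is also symmetric in $a,b,c$, so it depends only on $n$. Its value at $(n-1,1,1)$ is $C_n-\Phi_{n-1}-2C_n$.
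\end{proof}

\section{The elementary expansion}

In this section we turn Proposition \ref{prop:theta} into a lower bound for the $e$-coefficients. From now on $a\geq b\geq c\geq1$ and $n=a+b+c-1$.

We work with formal power series in $e_1,e_2,\ldots$ over $\mathbb{Q}$, where $e_k$ has degree $k$ and $e_0=1$. The component of degree $n$ of a series $A$ is denoted by $[A]_n$, and $A\succeq B$ means that $A-B$ has non-negative coefficients. We write $x_+=\max(x,0)$, and $\binom{x}{2}=0$ for every integer $x\leq1$. Unless a range is given, the summation indices $k,l,m$ run over the integers $\geq2$, and $i,j$ run over the integers $\geq1$. Put
\[
f_k:=(k-1)e_k,\qquad r_k:=\frac{k}{k-1},
\]
and
\[
E(z):=\sum_{k\geq0}e_kz^k,\qquad D(z):=1-\sum_kf_kz^k,\qquad U(z)=\sum_{d\geq0}U_dz^d:=\frac1{D(z)}.
\]
Thus $U_d$ is the sum of $f_\alpha:=f_{\alpha_1}f_{\alpha_2}\cdots$ over the compositions $\alpha$ of $d$ with all parts at least $2$. Let $R_x:=U_0+\cdots+U_x$, and let $U_x=R_x=0$ for $x<0$. By \cite[Propositions 5.3 and 5.4]{Stanley},
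\begin{equation}\label{eq:stanley}
P(z):=\sum_{d\geq0}P_dz^d=E(z)U(z),\qquad C(z):=\sum_{d\geq0}C_dz^d=U(z)\sum_mmf_mz^m.
\end{equation}
The letters $E,D,U,P,C$ without an argument denote the values at $z=1$. Since $zE'(z)=E(z)-D(z)$, we have
\begin{equation}\label{eq:PE}
PD=E,\qquad P\succeq1+U\sum_lr_lf_l,\qquad E\succeq1+\sum_l\frac{f_l}{l-1}.
\end{equation}
Finally, define
\begin{gather*}
Z_y:=\sum_ke_k\sum_{i=1}^{k-1}i\,U_{y-1-i},\qquad Q_y:=\sum_{d\geq0}\binom{y-d}{2}U_d,\\
\Gamma:=\sum_mf_m\sum_{\substack{p,q\geq1\\p+q\leq m}}\bigl(R_{b-1-p}+R_{c-1-q}-R_{b+c-1-p-q}\bigr).
\end{gather*}

\begin{Prop}\label{prop:formula}
We have
\begin{equation}\label{eq:formula}
\csf(\theta_{a,b,c})=\bigl[P\Gamma+C(1-Z_b-Z_c)-E(Q_b+Q_c+Q_{b+c-1})\bigr]_n.
\end{equation}
\end{Prop}
\begin{proof}
Summing Proposition \ref{prop:tadpole} from either end gives, for $0\leq y\leq n-1$,
\[
T_y=[C(P_0+\cdots+P_y)-yP]_n,\qquad T_{n-1-y}=[yP-P(C_1+\cdots+C_y)]_n.
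\]
Therefore, for $1\leq y\leq n-1$, the functions $\Phi_y$ and $\Phi_{n-1}-\Phi_{n-y}$ are the components of degree $n$ of the coefficients of $z^{y-1}$ in
\begin{equation}\label{eq:twoseries}
\frac{CP(z)}{(1-z)^2}-\frac{zP}{(1-z)^3}\qquad\text{and}\qquad\frac{zP}{(1-z)^3}-\frac{PC(z)}{(1-z)^2},
\end{equation}
respectively. Put
\[
F_y:=\sum_mf_m\sum_{p=1}^{m-1}(m-p)R_{y-1-p},\qquad H_y:=\sum_mf_m\sum_{i=1}^{m-1}i\,R_{y-1-i},
\]
so that $\Gamma=F_b+F_c-H_{b+c-1}$. We use the identities
\[
\sum_{i=1}^{k-1}iz^i=\frac{z(1-z^k)}{(1-z)^2}-\frac{kz^k}{1-z},\qquad
\sum_{p=1}^{m-1}(m-p)z^p=\frac{mz}{1-z}-\frac{z(1-z^m)}{(1-z)^2},
\]
together with $\sum_mf_m(1-z^m)=D(z)-D$ and Equation \eqref{eq:stanley}. They give
\begin{align*}
\sum_{y\geq1}Z_yz^{y-1}&=\frac{zEU(z)-P(z)}{(1-z)^2}+\frac1{1-z},\\
P\sum_{y\geq1}F_yz^{y-1}&=\frac{zECU(z)}{(1-z)^2}-\frac{z(P-EU(z))}{(1-z)^3},\\
P\sum_{y\geq1}H_yz^{y-1}&=\frac{z(P-EU(z))}{(1-z)^3}-\frac{PC(z)}{(1-z)^2}.
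\end{align*}
Moreover $\sum_{y\geq1}Q_yz^{y-1}=zU(z)/(1-z)^3$. Comparing with \eqref{eq:twoseries}, we find
\[
\Phi_y=[C+PF_y-CZ_y-EQ_y]_n,\qquad \Phi_{n-1}-\Phi_{n-y}=[PH_y+EQ_y]_n.
\]
Substitute the first equality for $y=b,c$ and the second for $y=b+c-1$ in Proposition \ref{prop:theta}.
\end{proof}

\begin{Exa}\label{exa:zero}
Take $(a,b,c)=(k+1,k,k)$ with $k\geq2$, and set $e_d=0$ for $d\neq0,k$. Then $\Gamma=\binom k2f_k-\binom{k-1}2f_k^2$ and $Z_k=f_k$. The three terms of Equation \eqref{eq:formula} contribute $kf_k^3$, $-kf_k^3$ and $0$. So the coefficient of $e_{k,k,k}$ vanishes, and the estimates below must lose nothing in this case.
\end{Exa}

The next lemma shows that $P\Gamma\succeq0$, and says by how much.

\begin{Lem}\label{lem:subadd}
For integers $x,y\geq0$ we have
\begin{align}
1&=DR_x+\sum_kf_k\sum_{i=0}^{k-1}U_{x-i},\label{eq:cover}\\
R_x+R_y-R_{x+y+1}&=DR_xR_y+\sum_kf_k\sum_{\substack{i,j\geq0\\i+j\leq k-2}}U_{x-i}U_{y-j}.\label{eq:subadd}
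\end{align}
\end{Lem}
\begin{proof}
Removing the first part of a composition gives $R_x=1+\sum_kf_kR_{x-k}$, which is a rearrangement of \eqref{eq:cover}. Cutting a composition at the first part that takes the partial sum above $x$ gives
\[
R_{x+y+1}-R_x=\sum_kf_k\sum_{i=0}^{k-1}U_{x-i}R_{y+1+i-k}.
\]
Subtract this from $R_y$ times Equation \eqref{eq:cover}.
\end{proof}

For $i,j\geq1$ let $W_{ij}:=U_{b-1-i}U_{c-1-j}$. Among the lattice points $(p,q)$ with $1\leq p\leq i$ and $1\leq q\leq j$, we count
\[
M_m(i,j):=\#\{p+q\leq m\},\qquad N_{k,m}(i,j):=\#\{i+j+2-k\leq p+q\leq m\}.
\]
Rotating the rectangle by a half turn shows that $N_{k,m}=N_{m,k}$.

\begin{Prop}\label{prop:supply}
We have $P\Gamma\succeq S_1+S_2+S_3+S'+S''$, where
\begin{align*}
S_1&:=\sum_{m,i,j}M_m(i,j)\,f_mW_{ij},&
S'&:=\sum_{l,m,i,j}\frac{M_m(i,j)}{l-1}\,f_lf_mW_{ij},\\
S_2&:=\sum_{l,m,i,j}N_{l,m}(i,j)\,f_lf_mW_{ij},&
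S''&:=U\sum_{l,m,j}(m-j-b)_+\,f_lf_mU_{c-1-j},\\
S_3&:=U\sum_{k,l,m,i,j}r_lN_{k,m}(i,j)\,f_kf_lf_mW_{ij}.
\end{align*}
\end{Prop}
\begin{proof}
The summand of $\Gamma$ indexed by $(p,q)$ is $R_x+R_y-R_{x+y+1}$, with $x=b-1-p$ and $y=c-1-q$. If $x,y\geq0$ we use Equation \eqref{eq:subadd}. If $x$ or $y$ is negative, the right-hand side of \eqref{eq:subadd} vanishes and the summand is $\succeq0$. When $x\leq-2$, that is, when $p>b$, the summand is in fact $\succeq U_y$. Since $PD=E$, we get
\[
P\Gamma\succeq E\sum_{m,i,j}M_m(i,j)f_mW_{ij}+P\sum_{k,m,i,j}N_{k,m}(i,j)f_kf_mW_{ij}+P\sum_{m,j}(m-j-b)_+f_mU_{c-1-j}.
\]
Now apply \eqref{eq:PE}.
\end{proof}

We describe the other two terms of Equation \eqref{eq:formula} by compositions. Let $\xi_k(i):=i/(k-1)$ for $0\leq i<k$, and $\xi_k(i):=0$ for $i\geq k$. Note that $0\leq\xi_k(i)\leq1$.

\begin{Def}\label{def:config}
A \emph{configuration} is a pair $(m,\alpha)$, where $m\geq2$ and $\alpha$ is a possibly empty composition of $s:=n-m$ with all parts at least $2$. Its \emph{weight} is $f_mf_\alpha$. We put $t:=m-a$, so that $s=b+c-1-t$, and we view $\alpha$ as a division of the cells $1,\ldots,s$ into consecutive blocks.
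\begin{enumerate}
\item If $s<b$, let $\xi:=0$. Otherwise let $\xi:=\xi_k(i)$, where the block containing the cell $b$ has size $k$ and has $i$ cells to the left of that cell.
\item If $s<c$, let $\zeta:=0$. Otherwise the $c$-th cell from the right is the cell $b-t$. Let $\zeta:=\xi_l(j)$, where the block containing it has size $l$ and has $j$ cells to the right of that cell.
\end{enumerate}
The \emph{cost} of the configuration is $\cost(m,\alpha):=m(\xi+\zeta-1)+(t-1)_+$.
\end{Def}

\begin{Prop}\label{prop:cost}
We have
\[
\csf(\theta_{a,b,c})\succeq[S_1+S_2+S_3+S'+S'']_n-\sum_{(m,\alpha)}\cost(m,\alpha)\,f_mf_\alpha.
\]
\end{Prop}
\begin{proof}
For fixed $m$ we have $[UZ_b]_s=\sum_\alpha\xi f_\alpha$ and, reading compositions from the right, $[UZ_c]_s=\sum_\alpha\zeta f_\alpha$. Hence, by \eqref{eq:stanley},
\[
[C(1-Z_b-Z_c)]_n=-\sum_{(m,\alpha)}m(\xi+\zeta-1)f_mf_\alpha.
\]
With $s=n-m$ and $t=m-a$ we also have
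\[
[E(Q_b+Q_c+Q_{b+c-1})]_n=\sum_{m=0}^ne_mU_s\left(\binom{b-s}2+\binom{c-s}2+\binom t2\right).
\]
We claim that $\binom{b-s}2+\binom{c-s}2\leq\binom t2$. If $c-s\leq1$, this follows from $b-s\leq t$. Otherwise it follows from $\binom x2+\binom y2\leq\binom{x+y-1}2$ for $x,y\geq1$, because $(b-s)+(c-s)-1\leq t$. So only $t\geq2$ contributes, and then the sum of the three binomials is at most $t(t-1)\leq(m-1)(t-1)$. The result follows from Propositions \ref{prop:formula} and \ref{prop:supply}.
\end{proof}

\section{Lattice points in a rectangle}

This section contains the inequality that will be applied to $S_3$. Fix $i,j\geq1$, and abbreviate $\xi_k=\xi_k(i)$, $\zeta_k=\xi_k(j)$ and $N_{k,m}=N_{k,m}(i,j)$. For integers $k$ and $d$ let
\[
\pi_i(k,d):=\#\{p:1\leq p\leq d,\ p\leq i\leq p+k-1\}=\min(i,\,k,\,d,\,k+d-i)_+.
\]
Counting the points of the rectangle one row at a time gives
\begin{equation}\label{eq:rows}
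N_{k,m}=\sum_{q=1}^j\pi_i(k-1-j+q,\,m-q).
\end{equation}

\begin{Prop}\label{prop:three}
Let $2\leq u\leq v\leq w$ be integers. Then
\begin{equation}\label{eq:three}
\sum_{(k,l,m)}\zeta_l\bigl(\min(l,m)\,\xi_k+\pi_i(k,m-l)\bigr)\leq\sum_{(k,l,m)}r_lN_{k,m},
\end{equation}
where $(k,l,m)$ runs over the six permutations of $(u,v,w)$, counted with multiplicity.
\end{Prop}
\begin{proof}
Put $\pi^{(1)}=\pi_i(v,w-u)$, $\pi^{(2)}=\pi_i(w,v-u)$ and $\pi^{(3)}=\pi_i(u,w-v)$. The two sides of \eqref{eq:three} are
\begin{align*}
A&=\zeta_u\bigl(u\xi_v+u\xi_w+\pi^{(1)}+\pi^{(2)}\bigr)+\zeta_v\bigl(v\xi_u+u\xi_w+\pi^{(3)}\bigr)+\zeta_w\bigl(v\xi_u+u\xi_v\bigr),\\
B&=2r_wN_{u,v}+2r_vN_{u,w}+2r_uN_{v,w}.
\end{align*}

\smallskip
\emph{Case 1: $j\geq v$.} Here $A=0$ unless $j<w$ and $i<v$, and then $A\leq2v$. All points with $i+1\leq p+q\leq v$ are counted by $N_{w,v}$, so $N_{v,w}\geq i(v-i)\geq v-1$. Hence $B\geq2r_u(v-1)\geq2v$.

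\smallskip
\emph{Case 2: $u\leq j<v$.} The term $q=j$ of \eqref{eq:rows} gives $N_{u,w}\geq\pi_i(u-1,w-v+1)\geq\pi^{(3)}/2$. Since $\zeta_u=0$ and $\zeta_w\leq\zeta_v$, it is enough to show that
\begin{equation}\label{eq:case2}
\zeta_v(2v\xi_u+u\xi_v+u\xi_w)\leq2r_uN_{v,w}.
\end{equation}
If $i\geq w$, the left-hand side vanishes. If $u\leq i<w$, it is at most $2u$, and the points with $p+q=i+1$ give $N_{v,w}\geq\min(i,j)\geq u$. If $i<u$ then, as $v\geq u+1$, it is at most
\[
2j\xi_u\left(\frac v{v-1}+\frac{u(u-1)}{(v-1)^2}\right)\leq4j\xi_u.
\]
On the other hand, the points with $i+1\leq p+q\leq j+1$ give $N_{v,w}\geq i(j-i+1)\geq i(j-u+2)$. The right-hand side of \eqref{eq:case2} is therefore at least
\[
2u(j-u+2)\xi_u=\bigl(4j+2(u-2)(j-u)\bigr)\xi_u\geq4j\xi_u.
\]

\smallskip
In the remaining cases $j<u$. For $u\leq k\leq m$, each term of \eqref{eq:rows} is then at least $\min(i,k-u+1,k+m-u-i)_+$. So
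\[
N_{u,v}\geq j\one_{i<v},\qquad N_{u,w}\geq j\one_{i<w},\qquad N_{v,w}\geq j\omega,
\]
where $\omega:=\min(i,\,v-u+1,\,v+w-u-i)_+$. Put $h=u-1$, $\rho=h/(v-1)$ and $\sigma=h/(w-1)$. After multiplying by $h/j$, we see that it suffices to prove $A'\leq B'$, where
\begin{align*}
A'&=u\xi_v+u\xi_w+\pi^{(1)}+\pi^{(2)}+\rho\bigl(v\xi_u+u\xi_w+\pi^{(3)}\bigr)+\sigma\bigl(v\xi_u+u\xi_v\bigr),\\
B'&=2hr_w\one_{i<v}+2hr_v\one_{i<w}+2u\omega.
\end{align*}
We always have $\pi^{(2)}\leq\omega$. If $i\geq w$, then $\omega=(v+w-u-i)_+$ and $A'=\pi^{(1)}+\pi^{(2)}\leq2\omega\leq B'$. So we may assume that $i<w$, and hence that $\omega=\min(i,v-u+1)$.

\smallskip
\emph{Case 3: $j<u=v$.} Now $\rho=\omega=1$, $\pi^{(2)}=0$ and $\pi^{(3)}=\pi^{(1)}$. If $i\geq u$, then $A'=2u\xi_w+2\pi^{(1)}\leq4u=B'$. If $i<u$, put $d=w-u$, so that $\sigma=h/(h+d)$. Then $A'\leq2u+4u\sigma+2\min(h,d)$ and $B'=2h+2\sigma+4u$. It follows that
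\[
B'-A'\geq(4h+2)\frac d{h+d}-2\min(h,d)\geq0.
\]

\smallskip
\emph{Case 4: $j<u<v$.} Here $\rho,\sigma\leq h/u$. Suppose first that $i\geq u$. Then $\xi_u=0$, $\omega\geq2$, $\pi^{(1)}\leq\min(i,v)\leq\omega+h$ and $\rho\pi^{(3)}\leq h$. Using $2h\omega\geq2h+2$, we get
\[
A'\leq(2h+1)(1+\one_{i<v})+2\omega+2h\leq2h\one_{i<v}+2h+2u\omega\leq B'.
\]
Suppose now that $i<u$. Then
\[
u\xi_v+\rho v\xi_u=\frac{(u+v)i}{v-1}\leq2hr_v,\qquad u\xi_w+\sigma v\xi_u=\frac{(u+v)i}{w-1}\leq2hr_w.
\]
Since $\rho\xi_w=\sigma\xi_v\leq hi/u^2$ and $\pi^{(1)},\pi^{(3)}\leq i$, the other terms of $A'$ add up to at most $i(1+3h/u)+\omega$. If $i\geq2$, then $\omega\geq2$ and this is at most $4h+\omega\leq2u\omega$. If $i=1$, then $\omega=1$ and it is $2+3h/u\leq2+2h=2u\omega$. In both situations $A'\leq B'$.
\end{proof}

\section{Positivity}

We now compare the two sums in Proposition \ref{prop:cost}. A configuration with $s<c$ has cost $(t-1)_+-m<0$, so it can be discarded. For the others, let $l$ be as in Definition \ref{def:config}. Since $\xi\leq1$, we have
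\begin{equation}\label{eq:split}
\cost(m,\alpha)\leq\kappa_1+\kappa_2,
\end{equation}
where
\[
\kappa_1:=\min(l,m)(\xi+\zeta-1)_++(t-1)_+,\qquad\kappa_2:=(m-l)_+\,\zeta.
\]
In the three lemmas below, sums over configurations are restricted to $s\geq c$.

\begin{Lem}\label{lem:spread}
We have
\[
\sum_{(m,\alpha)}\kappa_2\,f_mf_\alpha\preceq\Bigl[S'+S''+U\sum_{k,l,m,i,j}\xi_l(j)\,\pi_i(k,m-l)\,f_kf_lf_mW_{ij}\Bigr]_n.
\]
\end{Lem}
\begin{proof}
The left-hand side is the component of degree $n$ of
\[
U\sum_{l,m}\sum_{j=1}^{l-1}\sum_{p=1}^{m-l}\xi_l(j)\,f_lf_mU_{c-1-j}.
\]
There are $(m-l-b+1)_+\leq(m-j-b)_+$ values $p\geq b$, so their total is $\preceq S''$. We multiply each term with $p<b$ by the right-hand side of Equation \eqref{eq:cover} for $x=b-1-p$, that is, by
\[
1=D\sum_{i\geq p}U_{b-1-i}+\sum_kf_k\sum_{i=p}^{p+k-1}U_{b-1-i}.
\]
Since $UD=1$, the first summand produces $f_lf_mW_{ij}$ with coefficient $j\min(i,m-l)_+/(l-1)$, for $j<l$. This is at most $M_m(i,j)/(l-1)$, so these terms add up to a series $\preceq S'$. The second summand produces the last sum in the statement.
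\end{proof}

\begin{Lem}\label{lem:small}
We have
\[
\sum_{(m,\alpha),\,m\leq a}\kappa_1\,f_mf_\alpha\preceq\Bigl[U\sum_{k,l,m,i,j}\min(l,m)\,\xi_k(i)\,\xi_l(j)\,f_kf_lf_mW_{ij}\Bigr]_n.
\]
\end{Lem}
\begin{proof}
Here $t\leq0$, so $b\leq b-t\leq s$. Let $k,l,i,j$ be as in Definition \ref{def:config}. If the cells $b$ and $b-t$ lie in the same block, then $i+j\leq k-1$, and hence $\kappa_1=0$. Otherwise $\alpha$ consists of a composition of $b-1-i$, the part $k$, an arbitrary composition, the part $l$, and a composition of $c-1-j$, in this order. The result follows from $(\xi+\zeta-1)_+\leq\xi\zeta$.
\end{proof}

\begin{Lem}\label{lem:large}
If $c\geq2$, then
\[
\sum_{(m,\alpha),\,m>a}\kappa_1\,f_mf_\alpha\preceq[S_1+S_2]_n.
\]
\end{Lem}
\begin{proof}
We first distribute $[S_1+S_2]_n$ among the configurations with $t=m-a\geq1$.

A \emph{cut} of $\alpha$ is a boundary between two blocks or one of the two ends. Suppose that a cut has $b-1-i$ cells to its left and $c-1-j$ cells to its right, with $i,j\geq1$. Then $i+j=t-1$, and we give the cut the \emph{credit} $M_m(i,j)=ij$.

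Suppose that a block of size $l$ has $b-1-i$ cells to its left and $c-1-j$ cells to its right. It occupies the cells $b-i,\ldots,b-t+j$, and $i+j=l+t-1$. We call it \emph{central} if $i,j\geq1$. We give a central block the credit $2N_{l,m}(i,j)$ if $l\leq a$, and $N_{l,m}(i,j)$ if $l>a$.

Since $N_{l,m}=N_{m,l}$, the sum of all credits, each multiplied by the weight of its configuration, is $\preceq[S_1+S_2]_n$. It remains to prove that the credits of each configuration add up to at least $\kappa_1$.

We claim that a central block of size $l$ has credit at least
\begin{equation}\label{eq:credit}
\min(2l-2,\ l+t-1)\geq l.
\end{equation}
If $l\leq a$, then $i+j<m$, so $N_{m,l}(i,j)$ counts all points with $p+q\leq l$. As $i+j\geq l$, there is such a point for each value $p+q=2,\ldots,l$, and the credit is at least $2l-2$. If $l>a$, put $t'=l-a$ and $g=t+t'-1\geq1$. From $i,j\leq a-1$ and $i+j=a+g$ we get $i,j\geq g+1$. At most $\binom t2+\binom{t'}2\leq\binom g2\leq g^2-1$ points of the rectangle are not counted by $N_{l,m}(i,j)$. Hence
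\[
N_{l,m}(i,j)\geq ij-(i-1)(j-1)+1=i+j=l+t-1,
\]
which proves the claim.

Let $I=\{b-t+1,\ldots,b-1\}$. This set has $t-1$ elements, they are positive because $s\geq c$, and every block that meets $I$ is central. Let $L$ be the block containing the cell $b-t$, and let $l,i,j$ now refer to $L$. We distinguish three cases.
\begin{enumerate}
\item Suppose that $\xi+\zeta\leq1$, so that $\kappa_1=|I|$. By \eqref{eq:credit}, the credits of the blocks add up to at least the number of elements of $I$ that are at most $s$. If $s<b-1$, there are $b-1-s$ further elements, and the right end of $\alpha$ has credit $(b-1-s)(c-1)\geq b-1-s$.
\item Suppose that $\xi+\zeta>1$ and that $L$ contains the cell $b$. Then $L$ is central, $t\leq l-1$, and $\xi+\zeta-1=t/(l-1)$. So $\kappa_1\leq lt/(l-1)+t-1\leq2t$, which is at most the credit of $L$ by \eqref{eq:credit}.
\item Suppose that $\xi+\zeta>1$ and that $L$ does not contain the cell $b$. As $\zeta>0$, we have $j\geq1$ and $L$ is central. As $\xi>0$, the cell $b$ exists and does not begin a block, so $L$ ends at or before the cell $b-2$. The cut to the right of $L$ therefore has credit at least $j=|L\cap I|$. The other central blocks have total credit at least $|I\setminus L|$. Finally, $L$ has credit at least $l\geq\min(l,m)(\xi+\zeta-1)$.
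\end{enumerate}
In each case the total credit is at least $\kappa_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By symmetry we may keep the assumption $a\geq b\geq c$. Suppose that $c=1$. Then $\zeta=0$ for every configuration, and $\xi=0$ whenever $t\geq1$, because $s=b-t$. So no configuration has positive cost, and the result follows from Proposition \ref{prop:cost}.

Suppose that $c\geq2$. By Proposition \ref{prop:cost}, inequality \eqref{eq:split} and Lemmas \ref{lem:spread}, \ref{lem:small} and \ref{lem:large},
\[
\csf(\theta_{a,b,c})\succeq\Bigl[U\sum_{i,j}W_{ij}\sum_{k,l,m}\delta_{k,l,m}(i,j)\,f_kf_lf_m\Bigr]_n,
\]
where
\[
\delta_{k,l,m}(i,j)=r_lN_{k,m}(i,j)-\xi_l(j)\bigl(\min(l,m)\,\xi_k(i)+\pi_i(k,m-l)\bigr).
\]
The product $f_kf_lf_m$ is symmetric in $k,l,m$, so Proposition \ref{prop:three} says that the inner sum is $\succeq0$ for all $i,j$. Since $U\succeq0$ and $W_{ij}\succeq0$, the theorem follows.
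\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bicyclic}]
Such a graph is a cycle, a theta graph, or a pair of cycles joined by a path, possibly of length zero. Cycles are $e$-positive by Equation \eqref{eq:stanley}, and theta graphs by Theorem \ref{thm:main}. Tom and Vailaya \cite{TV} proved that if each of $G_1,\ldots,G_d$ is a cycle or a naturally labeled indifference graph, then identifying the last vertex of each with the first vertex of the next gives an $e$-positive graph. This covers the third family.

For the last assertion, consider $K_{2,4}$, which has $6$ vertices, $8$ edges and minimum degree $2$. In two variables its chromatic symmetric function is
\[
x_1^4x_2^2+x_1^2x_2^4=e_2^2e_1^2-2e_2^3,
\]
so the coefficient of $e_{2,2,2}$ in $\csf(K_{2,4})$ is $-2$.
\end{proof}

\begin{Rem}
The graph $K_{2,4}$ consists of two vertices joined by four paths of length two, so Theorem \ref{thm:main} does not extend to four paths. The hypothesis on degrees in Theorem \ref{thm:bicyclic} is also needed, since the coefficient of $e_{2,2}$ in $\csf(K_{1,3})$ is $-2$.
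\end{Rem}

\begin{thebibliography}{LLWY21}

\bibitem[AN21]{AN}
A.~Abreu and A.~Nigro, \emph{Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A \textbf{180} (2021), 105407.

\bibitem[CHW24]{CHW}
L.~Chen, Y.~T.~He and D.~G.~L.~Wang, \emph{Clocks are $e$-positive}, arXiv preprint, 2024.

\bibitem[GP13]{GP}
M.~Guay-Paquet, \emph{A modular relation for the chromatic symmetric functions of $(3+1)$-free posets}, arXiv:1306.2400, 2013.

\bibitem[Hik24]{Hikita}
T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758, 2024.

\bibitem[LLWY21]{LLWY}
E.~Y.~H.~Li, G.~M.~X.~Li, D.~G.~L.~Wang and A.~L.~B.~Yang, \emph{The twinning operation on graphs does not always preserve $e$-positivity}, Taiwanese J. Math. \textbf{25} (2021), 1089--1111.

\bibitem[Ope26]{OpenAI}
OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, github.com/openai/math, 2026.

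\bibitem[OS14]{OS}
R.~Orellana and G.~Scott, \emph{Graphs with equal chromatic symmetric functions}, Discrete Math. \textbf{320} (2014), 1--14.

\bibitem[Sta95]{Stanley}
R.~P.~Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. \textbf{111} (1995), 166--194.

\bibitem[TV25]{TV}
F.~Tom and A.~Vailaya, \emph{The chromatic symmetric function of graphs glued at a single vertex}, arXiv:2503.19344, 2025.

\bibitem[Vai26]{Vailaya}
A.~Vailaya, \emph{Proper circular arc graphs are $e$-positive}, arXiv:2609.33124, 2026.

\bibitem[Wan24]{Wang}
D.~G.~L.~Wang, \emph{All cycle-chords are $e$-positive}, arXiv preprint, 2024.

\bibitem[WZ25]{WZ}
D.~G.~L.~Wang and J.~Z.~F.~Zhou, \emph{A composition method for neat formulas of chromatic symmetric functions}, Adv. in Appl. Math. \textbf{167} (2025).

\end{thebibliography}

\end{document}
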